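# Maximal spaces of compatible elliptic Poisson structures

Claude

*Autonomous unpublished manuscript*

## Introduction

Two Poisson structures are compatible if their Schouten bracket vanishes. The Casimir functions of their linear combinations then give commuting Hamiltonians [1]. It is therefore natural to ask how large a linear space of Poisson structures can pass through a given one. We study this question for the quadratic structure $q_n(E)$ on $\mathbb C^n$, the semiclassical limit of the Feigin–Odesskii algebra $Q_n(E,\eta)$ of an elliptic curve $E$ [2]. Throughout, $n\ge5$.

Odesskii [3] included $q_n(E)$ in a space of dimension three. Odesskii and Wolf [4] enlarged it to dimension nine and conjectured that their space is maximal. They checked this by computer for $n\le40$ and brackets of degree at most four. Hua and Polishchuk [5] identified the nine parameters with anticanonical sections on a rational normal scroll, and obtained a space of dimension ten for $n=6$ from the Veronese surface. For the structures $q_{n,k}$ see also [6].

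Pym and Schedler [7] proved that, for odd $n$, every small deformation of $q_n(E)$ on $\mathbb P^{n-1}$ is again of this type. Markarian and Polishchuk [8] determined when several structures $q_n(E_i)$ are compatible. Using [7], they deduced maximality on $\mathbb P^{n-1}$ for odd $n$. These results leave open the case of even $n$, and they do not treat brackets of higher degree.

In this paper we settle the maximality question for every $n\geq5$ and in all degrees.

- Every small quadratic deformation of $q_n(E)$ is again of this type, also for even $n$. Together with [8], this classifies all linear spaces of quadratic Poisson structures through $q_n(E)$.
- For $n\ne6$, every polynomial bivector commuting with the nine structures is a linear combination of them.
- For $n=6$ this holds up to degree four and fails in degree five. The nine structures lie in a unique maximal space of polynomial Poisson structures. It is **infinite-dimensional**, and we construct it explicitly.

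The paper is arranged as follows. In §1 we write down the nine structures and state the results. In §2 we recall their functional realization. In §3 we expand the compatibility condition along a symplectic leaf and treat quadratic brackets. The idea of testing compatibility at points of the elliptic curve comes from [8]. In §4 we prove maximality for $n\neq6$, and §5 deals with $n=6$. The Appendix lists the facts about theta functions that we use.

## §1. Nine Poisson structures

Let $V$ be a space of dimension $n$, let $X=V^*$, and let $e$ be the Euler vector field on $X$. A tensor field $\tau$ has *weight* $w$ if $L_e\tau=w\tau$. Thus a bivector with coefficients of degree $d$ has weight $d-2$. Two bivectors *commute* if their Schouten bracket is zero. We embed $S^2V$ in $V\otimes V$ by $fg\mapsto f\otimes g+g\otimes f$.

Write $n=a+b+2$ with $\delta=a-b\in\{0,1,2\}$, and take
$$V=\{f_0(u)+f_1(u)v:\ \deg f_0\le a,\ \deg f_1\le b\}.$$
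For $p\in\mathbb C^2$ let $\mathrm{ev}_p\in X$ be evaluation at $p$. The points $[\mathrm{ev}_p]$ form an affine chart of a smooth rational normal scroll $S\subset\mathbb P(X)$. The sections of $\Lambda^2T_S$ are $F\,\partial_u\wedge\partial_v$, where
$$F=F_0(u)+F_1(u)v+F_2(u)v^2,\qquad \deg F_j\le2+(1-j)\delta .$$
They form a base point free linear system, given by a vector space of dimension nine. Its smooth members are elliptic normal curves in $\mathbb P(X)$.

Let $\kappa$ be the coefficient of $u^2v$ in $F$. Define two operators on polynomials of degree at most one in $v$:
$$Mf=\tfrac12F_vf-Ff_v,\qquad \widetilde Df=2Mf_u+M'f-\tfrac{\delta}{2}\kappa uf .$$
In the basis $1,v$ the operator $M$ is a traceless matrix over $\mathbb C[u]$, and $M'$ is its derivative. With indices denoting tensor factors, put
$$\{f,g\}_F=\Big(n\frac{M_1+M_2}{u_1-u_2}-\widetilde D_1+\widetilde D_2\Big)(f\otimes g-g\otimes f).\tag{1}$$
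This is a uniform way to write the brackets of [4,5].

**Proposition 1** ([4,5]). *Formula (1) defines a quadratic Poisson structure $\pi_F$ on $X$. The map $F\mapsto\pi_F$ is linear and injective.*

A short proof is included in §2. Let $W_S$ be the space of all $\pi_F$. For $\delta=1,2$ it contains the three structures of [3], which come from $F=\frac12(v^2-4u^3+g_2u+g_3)$. Let $Z_S$ be the space of all polynomial bivectors commuting with $W_S$. Its elements are not assumed to satisfy the Jacobi identity. We call a Poisson structure *elliptic* if it is linearly isomorphic to a nonzero multiple of some $q_n(E)$.

**Theorem 1.** *The quadratic bivectors commuting with a given elliptic structure form a space of dimension $n^2+1$. The elliptic structures form a smooth irreducible Zariski open subset of the scheme of quadratic Poisson structures on $X$, and also of the scheme of Poisson structures on $\mathbb P(X)$.*

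**Corollary.** *Suppose that a linear space of quadratic Poisson structures contains an elliptic one. Then, after a linear change of variables, it lies in one of the spaces $W_S$ or, if $n=6$, in the ten-dimensional Veronese space of [5].*

**Theorem 2.** *If $n\ne6$, then $Z_S=W_S$.*

**Theorem 3.** *If $n=6$, then every element of $Z_S$ is a Poisson structure. The nonzero homogeneous components of $Z_S$ have degrees $3m+2$, $m\ge0$, and dimensions*
$$(2m+3)(m+3)\quad\text{for }\delta=0,\qquad \big\lfloor (3m+6)^2/4\big\rfloor\quad\text{for }\delta=2 .$$
*The quadratic component is $W_S$.*

A bivector commutes with $W_S$ exactly when all its homogeneous components do. So Theorems 2 and 3 also describe the holomorphic and formal bivectors at the origin that commute with $W_S$.

## §2. Functional realization

Let $E\subset\mathbb P(X)$ be an elliptic normal curve with a nonzero holomorphic vector field $D$. Write $E=\mathbb C/\Gamma$, so that $D=d/dz$ and $\mathcal O_E(1)=\mathcal O(n\cdot0)$. Then $V$ is the space $\Theta_n$ of the Appendix, and $S^2V$ consists of symmetric functions of two variables. For $Q\in S^2V$, the value of $Q$ at $\mathrm{ev}_x$ is $\frac12Q(x,x)$, and its differential there is $Q(x,\cdot)\in V$.

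The elliptic structures are the structures $\pi=\pi_{E,D}$ given by
$$\begin{aligned}\{f,g\}(x,y)={}&K(x,y)\big(f(x)g(y)-f(y)g(x)\big)\\&+f(x)g'(y)+f(y)g'(x)-f'(x)g(y)-f'(y)g(x),\end{aligned}\tag{2}$$
where $K=n\zeta(x-y)$. This is the Poisson bracket of [3, Proposition 2], after multiplying the elliptic functions used there by $\sigma^n$. A meromorphic change of trivialization of $\mathcal O_E(1)$ changes only the kernel $K$.

**Lemma 1.** *Suppose that a linear map $\tau:\Lambda^2V\to S^2V$ satisfies*
$$\tau(f,g)(x,y)=k(x,y)\big(f(x)g(y)-f(y)g(x)\big)$$
*for generic $x,y$, with $k$ independent of $f,g$. Then $\tau=0$. In particular, a map $\Lambda^2V\to S^2V$ of the form (2), with any kernel $K$, equals $\pi_{E,D}$.*

**Proof.** The function $k$ is rational and skew-symmetric on $E\times E$. Since $V$ separates points and tangent vectors, $k$ has at most a simple pole on the diagonal and no other poles. An elliptic function with at most one simple pole is constant. Hence $k$ is constant, and so is zero. ∎

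Let $C$ be the cone over $E$ with its vertex removed. We denote its ideal sheaf by $I$ and its normal bundle by $N$. Its points are $\psi\,\mathrm{ev}_z$, so $(\log\psi,z)$ are coordinates on its universal cover, and $e=\psi\partial_\psi$. The fibre of $N^*$ is
$$N_z^*=\{g\in V:\ g(z)=g'(z)=0\}.$$

**Lemma 2.** *The surface $C$ is a symplectic leaf, with $\pi|_C=\frac{n-2}2\partial_z\wedge e$ and $\{I,I\}\subset I^2$. The structure $\pi$ determines $(E,D)$ up to finitely many choices.*

**Proof.** Formula (2) gives $\{f,g\}(z,z)=(n-2)(f'g-fg')(z)$, which computes $\pi|_C$. If $f(z)=g(z)=0$, it also gives
$$\{f,g\}(z,\cdot)=g'(z)f-f'(z)g.$$
This vanishes for $f,g\in N_z^*$, so $\{I,I\}\subset I^2$.

Take $t,f\in V$ with $t(z)=f'(z)=1$, $f(z)=0$, and take $g\in N_z^*$. The coefficient $t\{f,g\}+f\{g,t\}+g\{t,f\}$ of $e\wedge\pi$ has differential $-\frac n2g$ at $\mathrm{ev}_z$. These differentials span $N_z^*$. Hence $\overline C$ is an irreducible component of the zero set of $e\wedge\pi$. Finally, $\pi|_C$ determines $D$. ∎

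**Proof of Proposition 1.** A traceless matrix acts as zero on $\Lambda^2\mathbb C^2$. So (1) has no pole at $u_1=u_2$, and it is a symmetric polynomial.

Put $\deg u=1$ and $\deg v=\delta$. The degree of (1) in the first pair of variables is at most $a+1$. The terms of degree $a+1$ arise by applying $nM/u-\widetilde D$ to $u^a$ and $u^bv$, for $F=u^{2+\delta}$, $u^2v$ or $u^{2-\delta}v^2$. They are multiples of $n-2a-2+\delta$ or $n-2b-2-\delta$, and both numbers are zero. Thus $\{f,g\}_F\in S^2V$. Linearity in $F$ is evident.

Let $D_F=F_v\partial_u-F_u\partial_v$. Modulo $F$ we have
$$Mf\equiv\tfrac12F_vf,\qquad \widetilde Df\equiv D_Ff+\tfrac12(F_{uv}-\delta\kappa u)f.\tag{3}$$
If $F$ defines a smooth curve $E\subset S$, then $D_F$ is a nonzero holomorphic vector field on $E$ by adjunction. By (3), the restriction of (1) to $E\times E$ has the form (2). So $\pi_F=\pi_{E,D_F}$ by Lemma 1. The Jacobi identity follows for all $F$ by continuity.

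If $\pi_G=0$, then $\pi_{F+\varepsilon G}=\pi_F$ for all $\varepsilon$, and Lemma 2 forces $G=0$. ∎

Translations in $(u,v)$ act linearly on $X$ and permute the structures $\pi_{E,D_F}$. They therefore preserve $W_S$ and $Z_S$.

## §3. The two-dimensional leaf and quadratic brackets

The conormal bundle of a symplectic leaf has a flat connection $\nabla$, given by Lie derivatives along Hamiltonian vector fields. We compute it for $C$. Put $c=n/(n-2)$, so that $1<c<2$.

**Lemma 3.** *The flat sections of $N^*$ on the universal cover of $C$ are*
$$g_h(y)=\psi^{2/(n-2)}\,\sigma(y-z)^2\,h\Big(y+\frac{2z}{n-2}\Big),\qquad h\in\Theta_{n-2}.\tag{4}$$
*They have weight $c$. A deck transformation over $z\mapsto z+\omega$, with $\omega\in(n-2)\Gamma$, multiplies all of them by the same constant.*

**Proof.** By the transformation law in the Appendix, $h\mapsto g_h$ is an isomorphism $\Theta_{n-2}\to N_z^*$. The same law gives the last assertion.

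On $C$, the Hamiltonian field $\{f,\cdot\}$ of $f\in V$ is $\frac{n-2}2\psi\,(f'(z)e-f(z)\partial_z)$. By (2), the covariant derivative of a conormal section $g$ along this field is
$$\psi f'(z)\Big(\frac{n-2}2\psi\partial_\psi-1\Big)g+\psi f(z)\Big(-\frac{n-2}2\partial_z+\partial_y+n\zeta(z-y)\Big)g .$$
Both summands vanish for $g=g_h$. As a one-form, $g_h$ has weight $1+\frac2{n-2}=c$. ∎

Let $\tau$ be a polynomial bivector of weight $w$ which commutes with $\pi$ and has coefficients in $I^m$. Its Taylor term of order $m$ along $C$ is a section $\tau_m$ of $S^mN^*\otimes\Lambda^2X$. Let $P$ be its image in $S^mN^*\otimes\Lambda^2N$. If $P=0$, we can write
$$\tau_m\equiv e\wedge A+\partial_z\wedge B\pmod{S^mN^*\otimes\Lambda^2T_C},$$
where $A,B$ are sections of $S^mN^*\otimes N$ on the universal cover. A deck transformation over $z\mapsto z+\omega$ replaces $\partial_z$ by $\partial_z+n\eta(\omega)e$. Hence $B$ is single-valued on $C$.

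**Lemma 4.** *Put $\lambda=w-(m-1)c$.*

*(a) The section $P$ is flat. In particular, $P=0$ unless $w=(m-2)c$.*

*(b) If $P=0$, then $\lambda A+\nabla_{\partial_z}B=0$.*

*(c) If $P=0$ and $\lambda=0$, then $B=0$, and $A$ is a nowhere vanishing function times a flat section.*

**Proof.** By the splitting theorem [9], locally $\pi=\pi_C+\pi_\perp$, where the transverse coordinates have flat differentials. By Lemma 2, $\pi_\perp$ vanishes to second order. So the part of order $m$ of $[\pi,\tau]=0$ is $[\pi_C,\tau_m]=0$.

Expand $\tau_m$ in the transverse coordinates and their vector fields. Each coefficient is a polyvector field on $C$ commuting with $\pi_C$. The coefficients of $P$ are functions, and hence are constant. If $P=0$, the vector field coefficients preserve $\partial_z\wedge e$, which means
$$\nabla_eA+\nabla_{\partial_z}B=0.$$
By Lemma 3, $L_e=\nabla_e+(m-k)c$ on $S^mN^*\otimes\Lambda^kN$. This proves (a) and (b).

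Let $\lambda=0$. In a flat frame, $B$ is then constant and $A$ is an entire function of $z$ alone. For $\omega\in(n-2)\Gamma$, Lemma 3 gives scalars $\nu(\omega)$ such that
$$B=\nu(\omega)B,\qquad A(z+\omega)=\nu(\omega)\big(A(z)-n\eta(\omega)B\big).$$
If $B\neq0$, then $\nu=1$. So $A'$ is constant and $\omega A'=-n\eta(\omega)B$, which contradicts the Legendre relation. Hence $B=0$. The assertion about $A$ now follows from the last paragraph of the Appendix. ∎

**Proof of Theorem 1.** Let $\tau$ be quadratic, so $w=0$. Apply Lemma 4 with $m=0$. Then $P=0$ and $\lambda=c\ne0$.

The section $B$ has weight zero, so it is a section of the normal bundle of $E$ in $\mathbb P(X)$. That bundle has degree $n^2$, and it has no $H^1$ because it is a quotient of $\mathcal O_E(1)^n$. Thus $B$ lies in a space of dimension $n^2$. If $B=0$, then $A=0$, and $\tau|_C$ is $\pi|_C$ times a regular function of weight zero. Such a function is constant. So the restrictions $\tau|_C$ form a space of dimension at most $n^2+1$.

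Suppose now that $\tau|_C=0$, and apply Lemma 4 with $m=1$. Then $P=0$ and $\lambda=0$, so $B=0$. Hence $\tau_1$ is divisible by $e$. In other words, the element
$$(f,g)\longmapsto\tau(f,g)(x,y)$$
of $\Lambda^2X$ is divisible by $\mathrm{ev}_x$. By symmetry it is divisible by $\mathrm{ev}_y$, so it is proportional to $\mathrm{ev}_x\wedge\mathrm{ev}_y$ for distinct $x,y\in E$. Lemma 1 gives $\tau=0$.

We have shown that the scheme $\mathcal P$ of quadratic Poisson structures has tangent dimension at most $n^2+1$ at $\pi$. On the other hand, the elliptic structures are the image of the morphism
$$\{(g_2,g_3):g_2^3\ne27g_3^2\}\times PGL(V)\longrightarrow\mathcal P .$$
Its source is smooth and irreducible of dimension $n^2+1$. Its fibres are finite: by Lemma 2 there are finitely many choices of $(E,D)$, each determines $g_2,g_3$, and $E$ has finitely many projective automorphisms. So $\mathcal P$ is smooth of dimension $n^2+1$ along the image. The image is open, since a quasi-finite morphism of smooth varieties of equal dimension is open.

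For the projective statement, recall that projection identifies divergence-free polyvector fields of weight zero on $X$ with polyvector fields on $\mathbb P(X)$, and preserves Schouten brackets (see [10]). Thus Poisson structures on $\mathbb P(X)$ form a closed subscheme of $\mathcal P$. It contains the elliptic structures. Indeed, the divergence of $\pi$ is a traceless linear vector field invariant under the irreducible Heisenberg action on $\Theta_n$, so it is zero. ∎

**Proof of the Corollary.** By Theorem 1, elliptic structures are dense in the given space, so they span it. We now apply [8, Theorem B]. It states that if the structures of a collection of elliptic normal curves in $\mathbb P^{n-1}$ are pairwise compatible, then the curves are anticanonical divisors on a single scroll of the types in §1, or $n=6$ and they lie on a single Veronese surface. The corresponding structures, and hence their span, lie in the space attached to that surface. ∎

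## §4. Maximality of the nine structures

Let $\widehat S$ be the cone over $S$ with its vertex removed. Fix a nonzero $\tau\in Z_S$ of weight $w\ge-2$, and let $m$ be its generic order of vanishing along $\widehat S$. At $\xi\in\widehat S$, the Taylor term $\tau_m$ is a polynomial of degree $m$ on $X/T_\xi\widehat S$ with values in $\Lambda^2X$.

**Lemma 5.** *Over the affine chart, $\tau_m\equiv\phi\,\partial_u\wedge\partial_v$ modulo $e\wedge X$. Here $\phi$ is a scalar-valued polynomial on $X/T_\xi\widehat S$, and it is nonzero for generic $\xi$.*

**Proof.** Let $E\subset S$ be a smooth anticanonical curve. We first make an observation.

(∗) *Let $m>0$. If a flat section of $S^mN^*\otimes\Lambda^kN$, viewed as a polynomial on $N$, is everywhere invariant under translations by $T_{\widehat S}/T_C$, then it is zero.*

The rulings of $S$ join the points $z$ and $z_0-z$ of $E$, for a fixed $z_0$. So the tangent space of $\widehat S$ at $\psi\,\mathrm{ev}_z$ contains $\mathrm{ev}_{z_0-z}$. By (4),
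$$g_h(z_0-z)=\psi^{2/(n-2)}\sigma(z_0-2z)^2\,h\Big(z_0-\frac{n-4}{n-2}z\Big).$$
Since $n\neq4$, this vanishes identically only for $h=0$. Therefore, in a flat frame, the lines $T_{\widehat S}/T_C$ span the fibre of $N$. A polynomial invariant under translations along all of them is constant. This proves (∗).

The section $P$ of Lemma 4 is zero. For $m>0$ this follows from (∗), and for $m=0$ from $-2c<-2\le w$. So, modulo $e$, the term $\tau_m$ is divisible by the tangent vector of $E$.

Every point $p$ of the chart lies on two smooth anticanonical curves with different tangents. Indeed, translations provide one such curve, and we can perturb its equation by linear polynomials vanishing at $p$. This gives the stated form of $\tau_m$.

Suppose that $\phi\equiv0$. Then $B=0$ for every $E$. If $\lambda\ne0$, Lemma 4(b) gives $A=0$. If $\lambda=0$, then $m>0$ because $c\notin\mathbb Z$, and $A=0$ by Lemma 4(c) and (∗). So $\tau_m$ takes values in $\Lambda^2T_C$. Using two curves with different tangents we get $\tau_m=0$, a contradiction. ∎

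Let $V_j\subset V$ consist of the homogeneous polynomials of ordinary degree $j$. Then $V_j=u^{j-1}V_1$ has dimension two for $1\le j<n/2$. For even $n$ there is one further component $V_{n/2}$, spanned by a monomial $\ell$.

**Proposition 2.** *Suppose that $\phi\neq0$ at $\mathrm{ev}_{(0,0)}$. Then either $w=m=0$, or $n=6$, $w=3m$, and $\phi$ is proportional to $\ell^m$ at this point.*

The hypothesis can always be arranged by a translation.

**Proof.** Let $t\in V$ denote the polynomial $1$, and let $U=\bigoplus_{j>0}V_j$. At our point, $\phi\in S^m(\bigoplus_{j\ge2}V_j)$. We use the singular curves $F=(v-\alpha u)(v-\beta u)$, $\alpha\ne\beta$.

*Step 1: the bracket $\pi_F$.* On each line of $F=0$ we have $D_F=\mu(u\partial_u+v\partial_v)$, with $\mu=\pm(\alpha-\beta)$. Let $f\in V_i$ and $g\in V_j$, and let $x,y$ lie on these lines. By (1) and (3),
$$\{f,g\}_F(x,y)=(k+j\mu_y-i\mu_x)f(x)g(y)+(-k+j\mu_x-i\mu_y)f(y)g(x),\tag{5}$$
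where
$$k=\frac n2\,\frac{\mu_xu_x+\mu_yu_y}{u_x-u_y}.$$
An element of $V$ is determined by its restriction to the two lines. Setting $x=(0,0)$, we obtain
$$\{U,U\}_F\subset S^2U,\qquad \{t,g\}_F\in t\,J_Fg+S^2U\quad(g\in U),$$
where $J_F\ell=0$ and
$$J_F(u^{j-1}l)=\big(j-\tfrac n2\big)u^{j-1}D_Fl\qquad(l\in V_1,\ 1\le j<n/2).$$

Use the coordinates $t$ and $\bar g=g/t$, where $g$ runs over the monomials in $U$. Let $\mathfrak m$ be the ideal generated by the $\bar g$. Then
$$\{t,\bar g\}_F\equiv t\,\overline{J_Fg}\pmod{\mathfrak m^2},\qquad \{\mathfrak m^i,\mathfrak m^j\}_F\subset\mathfrak m^{i+j}.$$
All values of the bracket $\{\,,\}_\tau$ lie in $\mathfrak m^m$. On functions of the barred variables, it equals $t^w\bar\phi\,\partial_{\bar u}\wedge\partial_{\bar v}$ up to coefficients in $\mathfrak m^{m+1}$. The compatibility condition reads
$$\sum_{\rm cyclic}\Big(\{\{f,g\}_\tau,h\}_F+\{\{f,g\}_F,h\}_\tau\Big)=0.\tag{6}$$

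*Step 2: the form of $\phi$.* Apply (6) to $\bar u,\bar v,t$ and reduce modulo $\mathfrak m^{m+1}$. With $J_F$ acting as a derivation, we get
$$J_F\phi=\operatorname{tr}(J_F|_{V_1})\,\phi=0.$$
The operators $D_F|_{V_1}$ span $\mathfrak{sl}_2$, and the numbers $j-n/2$ for $1\le j<n/2$ are distinct and nonzero. Iterated commutators and the Vandermonde determinant show that the $J_F$ generate $\bigoplus_{1\le j<n/2}\mathfrak{sl}(V_j)$. The standard representation of $\mathfrak{sl}_2$ has no nonconstant polynomial invariants. So either $m=0$, or $n$ is even and $\phi$ is proportional to $\ell^m$.

*Step 3: the weight.* Take $g\in V_j$ with $2\le j<n/2$, and apply (6) to $\bar u,\bar v,\bar g$. Modulo $\mathfrak m^{m+2}$ we get
$$\{t^w\bar\phi,\bar g\}_F+t^w\bar\phi\,R\equiv0 .$$
The second summand collects the terms with $\tau$ outside, and $R\in\mathfrak m$ depends only on $F$ and $g$.

The same congruence holds with $\tau$ replaced by an elliptic element of $W_S$. For that element $w=m=0$, and by Lemma 5 we can translate it so that its $\phi$ is a nonzero constant. Hence $R\in\mathfrak m^2$. For our $\tau$ we conclude that
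$$\{t^w\bar\phi,\bar g\}_F\in\mathfrak m^{m+2}.\tag{7}$$

If $m=0$, then (7) gives $wJ_Fg=0$. Taking $j=2$ we get $w=0$.

If $m>0$, then (7) gives the identity
$$(w-m)\,\ell\cdot J_Fg+m\{\ell,g\}_F=0\quad\text{in }S^2U.$$
Take $F=v^2-u^2$ and $g=u^j$, and evaluate at points $x,y$ on different lines. The function $d=\mu_x\big(\ell(x)g(y)-\ell(y)g(x)\big)$ is not identically zero. By (5),
$$(\ell\cdot J_Fg)(x,y)=\big(\tfrac n2-j\big)d,\qquad \{\ell,g\}_F(x,y)=-jd.$$
Therefore
$$w(n-2j)=mn\qquad\text{for all }2\le j<n/2 .$$
For $n\ge8$ the values $j=2,3$ contradict $m>0$. So $n=6$ and $w=3m$. ∎

**Proof of Theorem 2.** By Proposition 2, every element of $Z_S$ is quadratic, and every nonzero element has $m=0$. Project such a bivector to $\mathbb P(X)$ and restrict it to $S$. By Lemma 5 this defines an injective linear map $Z_S\to H^0(S,\Lambda^2T_S)$. So $\dim Z_S\le9=\dim W_S$. ∎

## §5. Infinitely many Poisson structures for $n=6$

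Put $r=v$ if $\delta=0$, and $r=u$ if $\delta=2$. In both cases
$$V=\langle1,\ u,\ u^2,\ v,\ uv,\ u^2r\rangle .$$
The polynomial $\Delta=(u_1-u_2)^2(r_1-r_2)$ lies in $\Lambda^2V$, so it defines a skew form $\Omega$ on $X$. This form is nondegenerate for $\delta=0$. For $\delta=2$ its kernel is the plane over the directrix line of $S$.

Let $Y=\widehat S\setminus\ker\Omega$. On this smooth threefold we use coordinates $(\chi,u,v)$ for the point $\chi\,\mathrm{ev}_{(u,v)}$. The regular trivector fields of weight $m$ on $Y$ are the sections of $\Lambda^2T_S(m)$ over the image of $Y$ in $S$. They have the form $H\,\partial_\chi\wedge\partial_u\wedge\partial_v$, where $H$ lies in the span $\mathcal H_m$ of the monomials $\chi^{m+1}u^iv^j$, $i,j\geq0$, with
$$i\le2m+2,\ \ j\le m+2\quad(\delta=0),\qquad\quad i+2j\le3m+4\quad(\delta=2).$$
For $m\geq0$, the dimension of $\mathcal H_m$ is the number given in Theorem 3. Also $\mathcal H_{-1}=\langle1,r\rangle$.

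Let $\mathcal U=\{(\xi_1,\xi_2)\in Y^2:\Omega(\xi_1,\xi_2)\neq0\}$. Addition identifies the quotient of $\mathcal U$ by the transposition with the complement of an irreducible quartic $\mathcal R\subset X$. This follows from two classical facts about binary forms.

- For $\delta=0$, the space $X$ consists of pairs of quadratic forms, and $Y$ of the nonzero pairs $(\alpha l^2,\beta l^2)$. A pencil of quadratic forms without a common root contains exactly two squares up to scale. Here $\mathcal R$ is given by the resultant.
- For $\delta=2$, the space $X$ consists of pairs of a cubic and a linear form, and $Y$ of the pairs $(l^3,\beta l)$, $l\ne0$. A cubic with distinct roots is uniquely a sum of two cubes of independent linear forms. Here $\mathcal R$ is given by the discriminant.

So a generic point of $X$ is $\psi_1\mathrm{ev}_{p_1}+\psi_2\mathrm{ev}_{p_2}$. This extends the parametrization of leaves in [3] by letting $p_1,p_2$ move on $S$. As local coordinates on $X$ we take $u_i,v_i$ and
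$$\chi_1=\psi_1^2\psi_2\Delta,\qquad\chi_2=-\psi_1\psi_2^2\Delta.\tag{8}$$
For a polynomial $h(\chi,u,v)$ put $h_i=h(\chi_i,u_i,v_i)$ and $[h]=(h_1-h_2)/(r_1-r_2)$. Define
$$\tau_H(f,g)=\sum_{i=1}^2\left(\frac{\partial(H_i,f,g)}{\partial(\chi_i,u_i,v_i)}-[H]\,\frac{\partial(r_i,f,g)}{\partial(\chi_i,u_i,v_i)}\right).\tag{9}$$
This is a threefold analogue of the compatible structures on symmetric powers and Hilbert schemes of surfaces [11,12].

**Proposition 3.** *The linear map $H\mapsto\tau_H$ is injective on $\bigoplus_{m\ge0}\mathcal H_m$, and its values are polynomial Poisson structures on $X$. If $H\in\mathcal H_m$, then $\tau_H$ has weight $3m$. Moreover, $\pi_F=-3\tau_{\chi F}$.*

**Proof.** Injectivity follows from $\tau_H(u_1,v_1)=(\partial_\chi H)_1$. The weight is $3m$ because the $\chi_i$ have weight three.

*Jacobi identity.* Let $H\neq0$ and fix a generic point. Choose constants $\beta,\beta'$ such that $H_i=\beta r_i+\beta'$ there for $i=1,2$. In the coordinates $(\chi_i,u_i,v_i)$, our point is a smooth point of $\Sigma\times\Sigma$, where $\Sigma=\{H=\beta r+\beta'\}$.

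On $\Sigma\times\Sigma$ we have $[H]=\beta$. So along this submanifold $\tau_H$ agrees with the product of two Jacobian Poisson structures with Casimir $H-\beta r$. Both bivectors are tangent to $\Sigma\times\Sigma$, so their Schouten squares along it depend only on their restrictions. Hence $[\tau_H,\tau_H]=0$.

*Regularity outside $\mathcal R$.* Formula (8) describes the étale map
$$\mathcal U\to\mathcal U,\qquad(\xi_1,\xi_2)\mapsto\big(\Omega(\xi_1,\xi_2)\xi_1,\ \Omega(\xi_2,\xi_1)\xi_2\big),$$
which commutes with the transposition. It suffices to show that (9) is regular on the target.

The pencil $\mathcal H_{-1}$ has no base points on $Y$, and $r:Y\to\mathbb P^1$ separates the two points of every pair in $\mathcal U$. So there is a unique $H^0\in\mathcal H_{-1}$, depending regularly on the pair, such that the trivector field $H-H^0$ vanishes at both points. At each point its differential is a well defined element of $T^*Y\otimes\Lambda^3TY=\Lambda^2TY$. The sum of these two bivectors is (9).

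*Regularity along $\mathcal R$.* Let $q$ be the one of $u,v$ that is not $r$, and put $\varepsilon=r_1-r_2$. Consider the affine space $\mathcal A$ with coordinates
$$\varepsilon^2,\quad r_1+r_2,\quad q_1+q_2,\quad\chi_1+\chi_2,\quad[q],\quad[\chi].$$
Every $[h]$ is a polynomial on $\mathcal A$. The brackets (9) of these coordinates are even in $\varepsilon$. To prove that they are regular on $\mathcal A$, it is enough to show that their poles in $\varepsilon$ are at most simple.

Only $\tau_H([q],[\chi])$ needs checking. It is $\varepsilon^{-2}$ times the sum, over the two points, of the determinant of the covectors $dh-[h]\,dr$ for $h=H,q,\chi$. At $\varepsilon=0$ all three covectors annihilate the nonzero vector $([\chi],[u],[v])$. So the determinants are divisible by $\varepsilon$, as required.

By (8), the passage from $\mathcal A$ to $X$ is
$$\xi(f)=[\chi f]/\rho\quad(f\in V),\qquad\rho^3=-\chi_1\chi_2[u]^2 .$$
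Choose a point with $\varepsilon=0$ and $\chi_1\chi_2[u]\ne0$, and a branch of $\rho$ near it. The determinant of the values and first derivatives of our basis of $V$ at $p_1,p_2$ is $\pm(u_1-u_2)^4\varepsilon$, as one sees by translating $p_2$ to the origin. So the volume form of $X$ pulls back to
$$\pm\psi_1^2\psi_2^2(u_1-u_2)^4\varepsilon\prod_i d\psi_i\,du_i\,dv_i=\pm\frac1{3\varepsilon}\prod_i d\chi_i\,du_i\,dv_i .$$
This is a nonzero constant times the volume form of $\mathcal A$. Hence the map to $X$ is a local biholomorphism.

The image of the chosen point lies on $\mathcal R$, because $\psi_1=\chi_1/(\varepsilon\rho)$ is unbounded near it. Thus $\tau_H$ is regular at a point of the irreducible hypersurface $\mathcal R$. It therefore has no polar divisor and is polynomial.

*Comparison with $\pi_F$.* Let $F$ define a smooth curve, and take $p_1,p_2$ on it. There $[\chi F]=0$, and (9) becomes $\sum_i\chi_i\partial_{\chi_i}\wedge D_{F,i}$, with derivatives taken at fixed $\chi_1,\chi_2$. Write $e_i=\psi_i\partial_{\psi_i}$, and let $D_i$ be $D_F$ acting on $p_i$ at fixed $\psi_1,\psi_2$. By (8),
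$$-3\tau_{\chi F}=(e_2-2e_1)\wedge D_1+(e_1-2e_2)\wedge D_2+K\,e_1\wedge e_2,\qquad K=(D_1-D_2)\log\Delta .$$
For $f,g\in V$, the coefficient of $\psi_1\psi_2$ in $-3\tau_{\chi F}(f,g)$ is therefore the right side of (2). For any $Q\in S^2V$, this coefficient is $Q(p_1,p_2)$. Lemma 1 gives $-3\tau_{\chi F}=\pi_F$, and linearity extends this to all $F$. ∎

**Proof of Theorem 3.** By Proposition 3, the $\tau_H$ form a linear space of Poisson structures containing $W_S$. So they belong to $Z_S$.

Conversely, by Proposition 2 a nonzero homogeneous $\tau\in Z_S$ has weight $3m$, where $m$ is its order along $\widehat S$. The translate of $\ell=u^2r$ to a point $p$ is $\Omega(\cdot,\mathrm{ev}_p)$. Hence Lemma 5 and Proposition 2 give
$$(e\wedge\tau_m)(\xi)=\Omega(\cdot,\xi)^m\otimes T(\xi)$$
for a nonzero rational trivector field $T$ on $Y$. It is regular, because $\Omega(\cdot,\xi)\ne0$ on $Y$. The one-form $\Omega(\cdot,\xi)$ has weight two, so $T$ has weight $m$.

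Thus $\tau\mapsto T$ is an injective linear map from the component of $Z_S$ of weight $3m$ to $\mathcal H_m$. Comparing dimensions, this component is exactly $\{\tau_H:H\in\mathcal H_m\}$. ∎

**Example.** Let $\delta=2$ and $H=\chi^2$. Denote by $x_0,x_1,x_2,y_0$ the linear coordinates corresponding to $1,u,u^2,v$. Formula (9) gives
$$\tau_H(x_0,y_0)=-(\psi_1+\psi_2)^3\psi_1\psi_2(u_1-u_2)^2=x_0^3\,(x_1^2-x_0x_2).$$
This quintic Poisson structure is compatible with the three structures of [3] and the nine of [4]. Its degree is the first one beyond the range checked in [4].

## Appendix. Theta functions

See [13] for the following facts. Let $\sigma$ be the Weierstrass sigma function of $\Gamma$, and let $\zeta=\sigma'/\sigma$. For $\omega\in\Gamma$,
$$\sigma(z+\omega)=s(\omega)\exp\big(\eta(\omega)(z+\omega/2)\big)\sigma(z),$$
where $s(\omega)=\pm1$ and $\eta$ is additive. For a basis $\omega_1,\omega_2$ of $\Gamma$, the Legendre relation reads
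$$\eta(\omega_1)\omega_2-\eta(\omega_2)\omega_1=\pm2\pi i.$$
So $\eta(\omega)$ is not proportional to $\omega$ on any sublattice of finite index.

We denote by $\Theta_k$ the space of entire functions with the same multipliers as $\sigma^k$. It has dimension $k$. Division by $\sigma^k$ identifies it with the elliptic functions having poles only on $\Gamma$, of order at most $k$.

Finally, let $A$ be an entire vector function with $A(z+\omega)=\nu(\omega)A(z)$ for all $\omega$ in a lattice, where the $\nu(\omega)$ are scalars. If $f$ is a nonzero component of $A$, then $f'/f$ is elliptic. Its residues sum to zero, so $f$ has no zeros. Then $A/f$ is entire and periodic, and hence constant.
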